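\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\de}{\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title{Gradient Explosion under Batch Normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mean-field theory predicts that batch normalization makes the gradients of a deep random network grow exponentially with depth. The prediction is made at infinite width, and it assumes that the Gram matrix of the batch converges to a symmetric fixed point. We prove the growth for ReLU networks without either hypothesis. For batch size $B\ge16$, width $N\gtrsim B^2\log B$ and any non-degenerate batch, gradients grow at a rate bounded below by an absolute constant, with high probability and for exponentially many layers. We also show that the fixed-point assumption is false for ReLU when $B$ is large: there is a second attractor, in which a single sample carries a fixed fraction of the variance. For odd activations, we obtain the sharp rate $(B-2)/(B-3)$ at infinite width with no convergence assumption.
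\end{abstract}

\maketitle

\section{Introduction}

Batch normalization \cite{IS15} standardizes each neuron across the samples of a mini-batch, and is a standard component of deep architectures. It fixes the size of the signal at every layer, so one might expect it to control gradients as well. Experiments show otherwise. Without skip connections, the gradients of a freshly initialized network grow exponentially with depth \cite{PSC17,YPRSS19}, and this limits the depth at which it can be trained.

The standard explanation is the mean-field theory of Yang, Pennington, Rao, Sohl-Dickstein and Schoenholz \cite{YPRSS19}. It sends the width to infinity, treats the forward and backward weights as independent, and assumes that the Gram matrix of the batch converges to a permutation-symmetric fixed point, called BSB1 \cite[Assumption 1]{YPRSS19}. At this fixed point the growth rate can be computed, and it exceeds one for every activation. The convergence, however, is proved there only for the linear activation. For ReLU and $\tanh$ it rests on local stability and simulations. This leaves the following question open:

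\medskip
\begin{center}
\textit{Do gradients explode in a network of finite width,\\ whatever the Gram matrix of the batch does along depth?}
\end{center}
\medskip

We answer it affirmatively for ReLU networks with batch size at least $16$. We also show that the answer could not have been obtained by verifying the fixed-point assumption, because that assumption fails.

\medskip
\paragraph{\bf Our contributions.}
We work with the training-mode network: the batch is both centered and rescaled, derivatives flow through both statistics, and the backward pass uses the same weights as the forward pass.

Theorem~\ref{thm:relu} proves exponential growth at finite width. Its proof does not locate any attractor. It follows a determinant attached to the perturbation, and shows that this determinant outgrows the signal at every Gram matrix that the network visits. Theorem~\ref{thm:odd} treats odd activations at infinite width and gives the optimal rate. Theorem~\ref{thm:bsb} shows that for ReLU and large batches, a slight excess in the norm of one input drives the network to a stable state dominated by that input.

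\medskip
\paragraph{\bf Related work.}
The closest result is \cite[Theorem 3.9]{YPRSS19}, which gives the rate at the BSB1 fixed point and shows that the linear activation minimizes it. An informal large-batch computation for ReLU appears in \cite{LS19}. Labatie \cite{Lab19} studies the noise-to-signal ratio that we use below. He computes its increments to leading order in the width, in test mode, where the normalizing statistics are not differentiated. Recently, Soleymani et al.\ \cite{SHDJ26} proved exponential lower bounds on worst-case Lipschitz constants, using specially chosen weights and nearly rank-deficient inputs. Our bounds concern typical weights and a prescribed input. Explosion is not a formal consequence of normalization: for linear activations, orthogonal weights and width equal to the batch size, gradients stay bounded \cite{MJOIRD24}.

On the forward pass, \cite{DJB21} studies the orthogonalization of the batch in linear networks, and \cite{JDB23} obtains concentration around the symmetric fixed point for nonlinear ones under an ergodicity hypothesis. Symmetry-broken fixed points are described in \cite{YPRSS19} for rapidly growing activations, whereas ReLU is listed there among those that lead to BSB1. Nachum et al.\ \cite{NBGK24} observe that one sample escapes from the batch when ReLU is combined with centering but no rescaling, and they prove this in a simplified model. Theorem~\ref{thm:bsb} establishes such an effect for the full normalization.

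Our proofs use the Laplace transform method of \cite{YPRSS19}, Gurvits's notion of the capacity of a completely positive map \cite{Gur04}, and a variant of the small-ball method of Koltchinskii and Mendelson \cite{KM15}.

\section{Main results}

\subsection{Setup}

Let $B$ be the batch size and $N$ the width. Set
\[
b=B-1,\qquad \cH=\one^\perp\subset\R^B,\qquad G=I-\tfrac1B\one\one^\top .
\]
For $z\in\cH\setminus\{0\}$ write $\hat z=z/\|z\|$. Batch normalization centers the pre-activations of a neuron, which gives a vector $z\in\cH$, and then replaces $z$ by $\sqrt B\hat z$. As in \cite{YPRSS19}, the scale and shift parameters have their initial values $1$ and $0$, and no constant is added to the variance.

Because of the centering, biases play no role, and the next layer only sees the centered activations. We therefore define, for an activation $\phi$,
\[
F(z)=G\phi(\sqrt B\,\hat z),\qquad J(z)=DF(z):\cH\to\cH .
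\]
The state at layer $\ell$ is a matrix $X^\ell\in\R^{N\times B}$ with rows in $\cH$. Its columns represent the samples. Let $\delta^\ell$ be the derivative of $X^\ell$ when $X^0$ is moved in a direction $\delta^0$, also with rows in $\cH$. The rows of these two matrices evolve according to
\begin{equation}\label{eq:net}
X^{\ell+1}_\nu=F(z_\nu),\qquad
\delta^{\ell+1}_\nu=J(z_\nu)(\delta^\ell)^\top w_\nu^\ell,\qquad
z_\nu=(X^\ell)^\top w^\ell_\nu ,
\end{equation}
for $\nu\in[N]$, where the weights $w^\ell_\nu\sim\cN(0,I_N/N)$ are independent.

Let $\delta^\ell_\perp$ be obtained by projecting the columns of $\delta^\ell$ onto the orthogonal complement of the columns of $X^\ell$. We track the Gram matrices
\[
\Sigma_\ell=\tfrac1N (X^\ell)^\top X^\ell,\qquad
\Pi_\ell=\tfrac1N(\delta^\ell_\perp)^\top\delta^\ell_\perp .
\]
The conditional mean of $\Sigma_{\ell+1}$ is $T(\Sigma_\ell)$, where
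\[
T(\Sigma)=\E\,F(z)F(z)^\top,\qquad z\sim\cN(0,\Sigma),
\]
is the \emph{mean-field map}. The BSB1 fixed point is the fixed point of $T$ that is a multiple of $G$.

Multiplying $\phi$ by a positive constant affects none of our statements. For ReLU we take $\phi(x)=2\max(x,0)/\sqrt B$. Writing $|z|$ for the entrywise absolute value, we then have
\begin{equation}\label{eq:relu}
F(z)=\hat z+G|\hat z|,\qquad J(z)=\frac{P+GSP}{\|z\|},
\end{equation}
where $P=G-\hat z\hat z^\top$ and $S=\diag(\operatorname{sign}z)$.

\subsection{ReLU networks of finite width}

We first explain informally where the growth comes from. Suppose that $\tr\Sigma=1$, let $z\sim\cN(0,\Sigma)$, and put
\begin{equation}\label{eq:Za}
Z=\E\|z\|^{-2},\qquad a=\tfrac1B\,\E\|\hat z\|_1^2 .
\end{equation}
If we ignore the projections $G$ and $P$ in $J$, one layer multiplies the squared norm of a perturbation by $2Z$. It multiplies that of the signal by $\tr T(\Sigma)=2-a$. The ratio $Z/(1-a/2)$ exceeds one by Jensen's inequality.

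The projections cannot simply be ignored. They remove directions that depend on $\Sigma_\ell$, these directions change with $\ell$, and the perturbation might align with them. We deal with this by following $\det\Pi_\ell$, for which the projections cost only a bounded factor per layer.

For $s\in(0,1)$, let $\cG_s$ be the set of positive semidefinite $\Sigma$ on $\cH$ such that
\[
\Sigma_{ii}>0\ \text{ for all } i\in[B],\qquad \lambda_1(\Sigma)+\lambda_2(\Sigma)\le(1-s)\tr\Sigma .
\]
In words, no sample equals the batch mean, and at least a fraction $s$ of the variance lies outside the two leading principal components. The batch need not have full rank.

\begin{theorem}\label{thm:relu}
There are an absolute constant $c>0$ and, for each $s\in(0,1)$, a constant $C=C(s)$ with the following property. Let $\phi$ be ReLU, $B\ge16$, $N\ge CB^2\log B$ and $\Sigma_0\in\cG_s$. Fix $\delta^0$ and $L\ge1$. Then, with probability at least $1-Le^{-N/(CB)}$, the first $L$ layers are differentiable at $X^0$ and
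\begin{equation}\label{eq:main}
\frac{\|\delta^\ell\|^2}{\|X^\ell\|^2}\ \ge\ \frac12\,e^{c\ell}\ \frac{b\,(\det\Pi_0)^{1/b}}{\tr\Sigma_0}
\qquad\text{for all }\ell\le L .
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proof1}. Call $\delta^0$ \emph{isotropic} if $(X^0)^\top\delta^0=0$ and $(\delta^0)^\top\delta^0=NG$. In that case the last factor in \eqref{eq:main} equals $\|\delta^0\|^2/\|X^0\|^2$. Averaging over such directions gives the statement for backpropagation.

\begin{corollary}\label{cor:grad}
In the setting of Theorem~\ref{thm:relu}, let $\cJ_\ell=\partial X^\ell/\partial X^0$, and let $\xi$ be an independent standard Gaussian output gradient with rows in $\cH$. With probability at least $1-2Le^{-N/(CB)}$ over the weights,
\[
\frac{\E_\xi\|\cJ_\ell^\top\xi\|^2}{\E_\xi\|\xi\|^2}\ \ge\ \frac18\,e^{c\ell}\,\frac{\|X^\ell\|^2}{\|X^0\|^2}\qquad\text{for all }\ell\le L .
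\]
\end{corollary}

The factor $\|X^\ell\|^2$ does not decay: it stays of order $N$ by Lemma~\ref{lem:forward}.

\subsection{Odd activations}

At infinite width, a Poincar\'e inequality gives a bound for every smooth activation. Let $\bar\Sigma_\ell=T^\ell(\Sigma_0)$, and set
\[
\mu_\ell=\E_{z\sim\cN(0,\bar\Sigma_{\ell-1})}F(z),\qquad
\theta_\ell=\mu_\ell^\top\bar\Sigma_\ell^{-1}\mu_\ell\in[0,1].
\]

\begin{theorem}\label{thm:odd}
Let $B\ge4$ and $\phi\in C^1(\R)$, with $F\not\equiv0$. Suppose that $(X^0)^\top\delta^0=0$, and that $\Pi_0\succeq\Sigma_0\succ0$ do not depend on $N$. Then, for each $\ell$, the following limit exists in probability and satisfies
\[
\lim_{N\to\infty}\frac{\|\delta^\ell\|^2}{\|X^\ell\|^2}\ \ge\ \Big(\frac{B-2}{B-3}\Big)^{\ell}\,\prod_{j=1}^\ell(1-\theta_j).
\]
If $\phi-\phi(0)$ is odd, then all $\theta_j$ vanish. Equality holds when $\phi$ is linear and $\Pi_0=\Sigma_0=G$.
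\end{theorem}

The proof is in Section~\ref{sec:proof2}. The odd case includes $\tanh$, the sigmoid and $\sin$. For general $\phi$, convergence to BSB1 forces $\theta_j\to0$, and we recover the lower bound of \cite{YPRSS19}.

\subsection{A second attractor}

At the BSB1 fixed point, each sample carries a fraction $1/B$ of the variance. This fixed point is locally stable for ReLU \cite{YPRSS19}. We now show that it is not globally attracting. Let $g\sim\cN(0,1)$, and let $x_*$ be the unique positive solution of
\begin{equation}\label{eq:xstar}
\E\frac{g^2}{1+xg^2}=\Big(1-\frac1\pi\Big)\,\E\frac1{1+xg^2}.
\end{equation}

\begin{theorem}\label{thm:bsb}
Let $\phi$ be ReLU and fix $R>1$. For all sufficiently large $B$, the following hold.
\begin{enumerate}
\item The map $T$ has a linearly stable fixed point $\Sigma_*\succ0$, and
\[
\frac{(\Sigma_*)_{11}}{\tr\Sigma_*}\longrightarrow\frac{x_*}{1+x_*}\qquad\text{as }B\to\infty .
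\]
\item Its basin of attraction in the positive definite cone is open. It contains the centered Gram matrix of $B$ orthogonal inputs with norms $R,1,\dots,1$.
\item If $\Sigma_0$ lies in this basin and $\varepsilon>0$, there are $\ell_0$ and $C$, independent of $N$ and $L$, such that with probability at least $1-CLe^{-N/C}$ we have $\|\Sigma_\ell-\Sigma_*\|\le\varepsilon$ for all $\ell_0\le\ell\le L$.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof3}. Numerically $x_*\approx0.38$, so one sample ends up with about $28\%$ of the variance, however large the batch is.

\begin{remark}[Scope]
We have not optimized $c$. Theorem~\ref{thm:relu} does not cover $4\le B\le15$ or widths below $CB^2\log B$. Theorem~\ref{thm:odd} is a statement at fixed depth, and for activations that are not odd it gives growth only when the $\theta_j$ are small.
\end{remark}

\subsection{Notation}

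We write $\|\cdot\|$ for the Euclidean and Frobenius norms and $\|\cdot\|_\op$ for the operator norm. Matrices such as $\Sigma$ and $\Pi$ are viewed as operators on $\cH$. Their determinants, inverses and eigenvalues $\lambda_1\ge\dots\ge\lambda_b$, as well as the order $\succeq$, are taken on $\cH$.

\part*{Proofs}

\section{Finite width}

Throughout this section $\phi$ is ReLU. We condition on the first $\ell$ layers, and write $\Sigma,\Pi$ for the current Gram matrices and $\Sigma',\Pi'$ for the next ones. Multiplying $X^\ell$ and $\delta^\ell$ by the same positive number does not change the next layer, so \emph{we assume $\tr\Sigma=1$ in all the lemmas}.

Write $\delta^\ell=X^\ell\Lambda+\delta^\ell_\perp$ for a suitable matrix $\Lambda$. By \eqref{eq:net}, the rows of $(X^{\ell+1},\delta^{\ell+1})$ are independent copies of
\begin{equation}\label{eq:rows}
(F(z),y),\qquad y=J(z)(\Lambda^\top z+u),
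\end{equation}
where $z\sim\cN(0,\Sigma)$ and $u\sim\cN(0,\Pi)$ are independent. If $\Sigma\in\cG_s$, then almost surely no coordinate of $z$ vanishes, so the layer is differentiable.

\subsection{Preliminary lemmas}

We begin with some Gaussian integrals. Recall \eqref{eq:Za}, and set
\[
\eta=1-\frac1Z,\qquad M=\frac1Z\,\E\frac{\hat z\hat z^\top}{\|z\|^2}.
\]

\begin{lemma}\label{lem:gauss}
Let $\Sigma\in\cG_s$. Then:
\begin{enumerate}
\item $\E\|z\|^{-5/2}\le C(s)$;
\item $\tr M=1$, $\|M\|_\op\le1/2$ and $\|M\|^2\le\eta/2$;
\item $\eta\in(0,1)$ and $a\ge\frac4{\pi B}\big(\frac1\eta-1\big)$;
\item if $\lambda_1\ge0.09$, then $\log Z\ge c_1$, where $c_1\in(0,0.1]$ is an absolute constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D(t)=\E e^{-t\|z\|^2}=\prod_j(1+2t\lambda_j)^{-1/2}$, so that $Z=\int_0^\infty D$. Tilting the law of $z$ by $e^{-t\|z\|^2}$ gives the centered Gaussian law with covariance $\Sigma(I+2t\Sigma)^{-1}$.

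(1) Removing any two eigenvalues leaves mass at least $s$. Hence $\sum_{i<j<k}\lambda_i\lambda_j\lambda_k\ge s^2/6$, and $D(t)\le\min(1,s^{-1}t^{-3/2})$. The claim follows since $\E\|z\|^{-5/2}=\Gamma(5/4)^{-1}\int_0^\infty t^{1/4}D(t)\,\de t$.

(2) Clearly $\tr M=1$. The matrix $M$ is diagonal in the eigenbasis of $\Sigma$, with entries $m_j=m(\lambda_j)$, where
\[
m(\lambda)=\frac1Z\int_0^\infty D(t)\frac{t\lambda}{1+2t\lambda}\,\de t\le\frac12 .
\]
Moreover,
\[
1=-\int_0^\infty D'=\sum_j\int_0^\infty \frac{D(t)\lambda_j}{1+2t\lambda_j}\,\de t=Z\sum_j\lambda_j(1-2m_j),
\]
so $\sum_j\lambda_jm_j=\eta/2$. The function $m$ is increasing and $m(\lambda)/\lambda$ is decreasing. Thus there is a number $m_*$ such that $(\lambda_j-m_j)(m_j-m_*)\ge0$ for all $j$. Summing over $j$ and using $\sum_j(\lambda_j-m_j)=0$ gives $\sum_jm_j^2\le\eta/2$.

(3) Let $k=(\sum_j\sqrt{\lambda_j})^2$. By Cauchy--Schwarz and $\sqrt{\Sigma_{ii}}\ge(\Sigma^{1/2})_{ii}$,
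\[
a\ge\frac{(\E\|z\|_1)^2}{B\,\E\|z\|^2}=\frac2{\pi B}\Big(\sum_i\sqrt{\Sigma_{ii}}\Big)^2\ge\frac{2k}{\pi B}.
\]
Next we use $\log(1+x)\le x/\sqrt{1+x}$, and then Jensen's inequality for the concave function $x\mapsto x/\sqrt{1+2tx^2}$ with weights $\sqrt{\lambda_j/k}$:
\[
-\log D(t)\le t\sum_j\sqrt{\lambda_j}\,\frac{\sqrt{\lambda_j}}{\sqrt{1+2t\lambda_j}}\le\frac t{\sqrt{1+2t/k}}=:r(t).
\]
The inverse function satisfies $t(r)\ge r+r^2/k$. Hence $Z\ge\int_0^\infty e^{-r}t(r)\,\de r\ge1+2/k$, that is, $k\ge2(1/\eta-1)$.

(4) We have $D(t)\ge e^{-t}\cdot e^{t\lambda_1}(1+2t\lambda_1)^{-1/2}$, and $x\mapsto e^x(1+2x)^{-1/2}$ increases strictly from the value $1$.
\end{proof}

The next lemma contains all that we need to know about the forward pass.

\begin{lemma}\label{lem:forward}
There is an absolute constant $s_0\in(0,0.04]$ such that the following holds. Let $s\le s_0$, $\varepsilon\le s/4$, $N\ge64/\varepsilon^2$ and $\Sigma\in\cG_s$. With probability at least $1-3e^{-N\varepsilon^2/128}-B2^{-N}$,
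\begin{enumerate}
\item $\|\Sigma'-T(\Sigma)\|\le\varepsilon$ and $|\tr\Sigma'-(2-a)|\le\varepsilon$;
\item $\Sigma'\in\cG_s$;
\item either $a\ge0.2$ or $\lambda_1(\Sigma')\ge0.09\tr\Sigma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symmetry $z\mapsto-z$ gives
\begin{equation}\label{eq:T}
T(\Sigma)=\E\,\hat z\hat z^\top+G\,\E\big[|\hat z||\hat z|^\top\big]G,\qquad\tr T(\Sigma)=2-a\in[1,2].
\end{equation}
Since $\|F\|^2\le4$, the bounded differences inequality gives (1) with probability at least $1-3e^{-N\varepsilon^2/128}$.

For (2), note that $F(z)_i<0$ whenever $z_i<0$. Thus $\P(\Sigma'_{ii}=0)\le2^{-N}$. The eigenvalues of $\E\hat z\hat z^\top$ are $\int_0^\infty D(t)\lambda_j(1+2t\lambda_j)^{-1}\de t$, and they are ordered like the $\lambda_j$. Let the $g_j$ be independent standard Gaussians and put $r=\sum_{j\ge3}\lambda_jg_j^2$. By Paley--Zygmund, $\P(r\ge s/2)\ge1/12$. So \eqref{eq:T} gives
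\[
\sum_{j\ge3}\lambda_j(T(\Sigma))\ge\E\frac r{r+\lambda_1g_1^2+\lambda_2g_2^2}\ge\frac s{24}\,\E\frac1{s/2+g_1^2+g_2^2}.
\]
Since $\E(g_1^2+g_2^2)^{-1}=\infty$, the right-hand side is at least $3s$ when $s_0$ is small enough. By (1), $\sum_{j\ge3}\lambda_j(\Sigma')\ge3s-3\varepsilon\ge s\tr\Sigma'$.

For (3), let $v=\E|\hat z|$. Two applications of Cauchy--Schwarz give
\[
v_i\ge\frac{(\E|z_i|)^2}{\E[|z_i|\,\|z\|]}\ge\frac2\pi\sqrt{\Sigma_{ii}} .
\]
Hence $\lambda_1(T(\Sigma))\ge\|Gv\|^2\ge4/\pi^2-a$. This exceeds $0.2$ when $a<0.2$, and we conclude by (1).
\end{proof}

The Jacobians at $z$ and $-z$ are $(P\pm GSP)/\|z\|$. Both are singular, and typically have about half of full rank. The useful object is a complex combination of $GSP$ with an average of $P$, modeled on the fact that $(I+\mathrm iS)/\sqrt2$ is unitary.

\begin{lemma}\label{lem:det}
There is an absolute constant $\varepsilon_0>0$ such that the following holds. Let $\tilde M\succeq0$ on $\cH$, with $\tr\tilde M=1$ and $\|\tilde M\|_\op\le1/2+\varepsilon_0$. Let $z\in\cH$ have no zero coordinate. Then $K=G-\tilde M+\mathrm iGSP$ satisfies
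\[
\log|\det K|^2\ge b\log2-4.08-\|\tilde M\|-8.35\|\tilde M\|^2 .
\]
\end{lemma}

\begin{proof}
Put $m=\|\tilde M\|_\op$, $A=G-\tilde M$, $Y=PSP$ and $q=PS\hat z$. Then
\[
K=A+\mathrm iY+\mathrm i\hat zq^\top,\qquad Y\hat z=0,\qquad q\perp\hat z,\qquad\|q\|\le1 .
\]
The vectors orthogonal to $\one,S\one,\hat z,S\hat z$ form an $S$-invariant subspace of $\cH$, of dimension at least $b-3$, on which $Y=S$. Since $0\prec A\preceq G$, the symmetric matrix $A^{-1/2}YA^{-1/2}$ therefore has at least $b-3$ eigenvalues of modulus at least one. It follows that
\[
|\det(A+\mathrm iY)|^2\ge2^{b-3}(\det A)^2 .
\]

We now add the rank-one term:
\[
\det K=\det(A+\mathrm iY)\,\big(1+\mathrm iq^\top(A+\mathrm iY)^{-1}\hat z\big).
\]
Let $\kappa=2/(2-m)$, so that $\|G-\kappa A\|_\op\le m/(2-m)$. As $Y\hat z=0$,
\[
(A+\mathrm iY)^{-1}\hat z-\kappa\hat z=(A+\mathrm iY)^{-1}(G-\kappa A)\hat z .
\]
Using $q\perp\hat z$ and $\|(A+\mathrm iY)^{-1}\|_\op\le1/(1-m)$, we get
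\[
|q^\top(A+\mathrm iY)^{-1}\hat z|\le\zeta(m):=\frac m{(1-m)(2-m)} .
\]

Finally, for $0\le x\le1/2+\varepsilon_0$,
\[
-2\log(1-x)\le2x+1.55x^2,\qquad-2\log(1-\zeta(x))\le x+6.8x^2 .
\]
Indeed, the left-hand sides are power series with nonnegative coefficients and linear terms $2x$ and $x$. It is thus enough to check strict inequality at $x=1/2$, where the claims read $2\log2<1.3875$ and $2\log3<2.2$. We apply the first bound to the eigenvalues of $\tilde M$ and the second to $m\le\|\tilde M\|$. Since $2+3\log2<4.08$, the lemma follows.
\end{proof}

The vector $y$ in \eqref{eq:rows} is heavy-tailed, and we control neither $\Lambda$ nor the condition number of $\Pi$. So we cannot expect $\Pi'$ to concentrate. A lower bound nevertheless holds if a set of small probability is discarded. For a Borel set $E\subset\cH^2$, define
\[
\mathcal L_E=\E\big[J(z)uu^\top J(z)^\top\,1_{(z,u)\in E}\big].
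\]

\begin{lemma}\label{lem:trim}
Let $\Sigma\in\cG_s$, $\varepsilon\in(0,1/2]$ and $N\ge C(\varepsilon)b^2\log b$. With probability at least $1-e^{-N/(C(\varepsilon)b)}$,
\[
\det\Pi'\ge(1-\varepsilon)^b\inf\big\{\det\mathcal L_E:\ \P((z,u)\notin E)\le\varepsilon\big\}.
\]
\end{lemma}

\begin{proof}
We use the relative deviation inequality of Vapnik and Chervonenkis \cite[Theorem 5.1]{BBL05}. Let $\P_N$ be the empirical measure of $N$ independent samples from $\P$, and let $\mathcal A$ be a class of sets that cuts at most $\mathcal S$ subsets out of any $2N$ points. Then, with probability at least $1-4\mathcal Se^{-N\rho^2/4}$,
\[
\P_N(A)\ge\P(A)-\rho\sqrt{\P(A)}\qquad\text{for all }A\in\mathcal A .
\]
We apply this to the samples \eqref{eq:rows} and the sets $\{(v\cdot y-v'\cdot F)^2>t\}$, where $v,v'\in\cH$ and $t\ge0$. Each is a union of two half-spaces of $\R^{2b}$, so $\mathcal S\le(2N+1)^{4b+2}$ by Sauer's lemma. Take $\rho^2=2\varepsilon^2/b$. Then, with the stated probability, $\P_N(A)\ge(1-\varepsilon)(\P(A)-\varepsilon/b)$ for all these sets. We work on this event.

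Given $z$, the variable $v\cdot y-v'\cdot F(z)$ is a shift of the centered Gaussian $v\cdot J(z)u$. A shift can only increase two-sided tail probabilities. Therefore
\begin{align*}
v^\top\Pi'v&=\min_{v'}\frac1N\sum_{\nu}(v\cdot y_\nu-v'\cdot F(z_\nu))^2\\
&\ge(1-\varepsilon)\int_0^\infty\Big(\P\big((v\cdot J(z)u)^2>t\big)-\frac\varepsilon b\Big)_+\de t
=(1-\varepsilon)\,v^\top\mathcal L_{E_v}v .
\end{align*}
Here $E_v$ is the complement of a set of probability $\varepsilon/b$ on which $(v\cdot J(z)u)^2$ takes its largest values. Such a set exists because the law of $(z,u)$ has no atoms.

Let $v_1,\dots,v_b$ be an orthonormal eigenbasis of $\Pi'$, and let $E=\bigcap_jE_{v_j}$. Its complement has probability at most $\varepsilon$. By Hadamard's inequality,
\[
\det\Pi'=\prod_jv_j^\top\Pi'v_j\ge(1-\varepsilon)^b\prod_jv_j^\top\mathcal L_Ev_j\ge(1-\varepsilon)^b\det\mathcal L_E .\qedhere
\]
\end{proof}

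It remains to bound $\det\mathcal L_E/\det\Pi$ uniformly in $\Pi$. In the language of \cite{Gur04}, this is a lower bound on a capacity.

\begin{lemma}\label{lem:cap}
Let $\Sigma\in\cG_s$ and $\P((z,u)\notin E)\le\varepsilon$. Then
\[
(\det\mathcal L_E)^{1/b}\ge2Z\exp\Big(-\frac{4.26+4.9\eta}b-o(1)\Big)(\det\Pi)^{1/b},
\]
where $o(1)$ depends only on $\varepsilon$ and $s$, and tends to $0$ with $\varepsilon$.
\end{lemma}

\begin{proof}
Let $\Omega_0$ be the set of $z$ such that $\P((z,u)\notin E\mid z)\le\sqrt\varepsilon$, and let $\Omega=\Omega_0\cap(-\Omega_0)$. By Markov's inequality, $\P(z\notin\Omega)\le2\sqrt\varepsilon$. For $z\in\Omega$, Cauchy--Schwarz gives $\E[uu^\top1_E\mid z]\succeq(1-\sqrt3\varepsilon^{1/4})\Pi$.

Put $\tilde Z=\E[\|z\|^{-2}1_\Omega]$. Let $\tilde\E$ be the expectation under the law with density $\|z\|^{-2}1_\Omega/\tilde Z$, and let $\tilde M=\tilde\E\hat z\hat z^\top$. By Lemma~\ref{lem:gauss}(1) and H\"older's inequality, $\tilde Z\ge(1-o(1))Z$. Hence $\tr\tilde M=1$ and $\tilde M\preceq(1+o(1))M$.

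Since $\Omega$ is symmetric, the terms odd in $S$ cancel, and
\[
\mathcal L_E\succeq(1-o(1))\,Z\,\tilde\E\big[P\Pi P+GSP\,\Pi\,PSG\big].
\]
Jensen's inequality gives $\tilde\E[P\Pi P]\succeq(G-\tilde M)\Pi(G-\tilde M)$. With $K$ as in Lemma~\ref{lem:det}, we obtain
\[
\mathcal L_E\succeq(1-o(1))\,Z\,\tilde\E\Big[\tfrac12\big(K\Pi K^*+\bar K\Pi\bar K^*\big)\Big].
\]
The function $\det^{1/b}$ is increasing and concave on positive semidefinite Hermitian matrices. Therefore
\[
(\det\mathcal L_E)^{1/b}\ge(1-o(1))\,Z\,\tilde\E\big[|\det K|^{2/b}\big](\det\Pi)^{1/b}.
\]
By Lemmas~\ref{lem:det} and~\ref{lem:gauss}(2),
\[
\log|\det K|^2\ge b\log2-4.08-\sqrt{\eta/2}-4.175\eta-o(1).
\]
We conclude with $\sqrt{\eta/2}\le0.18+0.7\eta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:relu}}\label{sec:proof1}

\begin{proof}
We may assume that $s\le s_0$ and $\det\Pi_0>0$. Let $Z_\ell,a_\ell,\eta_\ell$ be the quantities attached to $\Sigma_\ell/\tr\Sigma_\ell$, and define
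\[
\Phi_\ell=\frac1b\log\det\frac{\Pi_\ell}{\tr\Sigma_\ell},\qquad
\gamma_\ell=\log Z_\ell+\frac{a_\ell}2-\frac{4.26+4.9\eta_\ell}b,\qquad c=\frac{c_1}{800}.
\]

\subsubsection*{Step 1. One layer}
Apply Lemmas~\ref{lem:forward}, \ref{lem:trim} and~\ref{lem:cap} with $\varepsilon=\varepsilon(s)$ small enough, and use $\log\frac2{2-a}\ge\frac a2$. If $\Sigma_\ell\in\cG_s$, then with conditional probability at least $1-e^{-N/(CB)}$ we have
\begin{equation}\label{eq:step}
\Sigma_{\ell+1}\in\cG_s,\qquad
\Phi_{\ell+1}\ge\Phi_\ell+\gamma_\ell-c,\qquad
\frac{a_\ell}2+\log Z_{\ell+1}\ge c_1 .
\end{equation}
The last inequality combines Lemma~\ref{lem:forward}(3) with Lemma~\ref{lem:gauss}(4). By a union bound, \eqref{eq:step} holds for all $\ell<L$ with probability at least $1-Le^{-N/(CB)}$. We work on this event.

\subsubsection*{Step 2. The gain is positive}
We have $b\ge15$, $b/B\ge15/16$ and $\log Z_\ell\ge\eta_\ell$. Writing $\eta=\eta_\ell$, Lemma~\ref{lem:gauss}(3) gives
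\begin{align*}
b\gamma_\ell&\ge15\eta+0.596\Big(\frac1\eta-1\Big)-4.26-4.9\eta\\
&=10.1\eta+\frac{0.596}\eta-4.856\ \ge\ 2\sqrt{6.0196}-4.856\ >\ \frac1{20}.
\end{align*}

\subsubsection*{Step 3. The gain is uniform in $B$}
If $b\le20/c_1$, Step 2 gives $\sum_{j<\ell}\gamma_j\ge c_1\ell/400$. If $b>20/c_1$, we pair $a_j$ with $Z_{j+1}$ and use \eqref{eq:step}:
\[
\sum_{j<\ell}\gamma_j\ge c_1(\ell-1)-\frac{10\ell}b\ge\frac{c_1\ell}2-c_1 .
\]
In both cases the sum is at least $2c\ell-0.1$, so $\Phi_\ell\ge\Phi_0+c\ell-0.1$. By the inequality of arithmetic and geometric means,
\[
\frac{\|\delta^\ell\|^2}{\|X^\ell\|^2}\ge\frac{\tr\Pi_\ell}{\tr\Sigma_\ell}\ge b\,e^{\Phi_\ell}\ge\frac12e^{c\ell}\,b\,e^{\Phi_0},
\]
which is \eqref{eq:main}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:grad}}

\begin{proof}
Draw $\delta^0$ uniformly among the isotropic directions, independently of the weights. Then $\|\delta^0\|^2=Nb=\E\|\xi\|^2$. The covariance of $\delta^0$ is $N/(N-\operatorname{rank}X^0)\le2$ times an orthogonal projection. Hence
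\[
\E_{\delta^0}\|\delta^\ell\|^2\le2\|\cJ_\ell\|^2=2\,\E_\xi\|\cJ_\ell^\top\xi\|^2 .
\]
By Fubini's theorem and Markov's inequality, outside a set of weights of probability $2Le^{-N/(CB)}$, the bound \eqref{eq:main} holds with probability at least $1/2$ over $\delta^0$. The claim follows.
\end{proof}

\section{The mean-field map}

\subsection{Proof of Theorem \ref{thm:odd}}\label{sec:proof2}

\begin{proof}
We first identify the limit, and then bound it.

\subsubsection*{Step 1. The limit}
The set of $v\in\cH$ with $v\cdot F\equiv0$ is a subspace invariant under permutations of the coordinates. These act irreducibly on $\cH$, and $F\not\equiv0$, so this subspace is zero. Thus $\bar\Sigma_\ell\succ0$ for all $\ell$. Define
\[
\bar\Pi_0=\Pi_0,\qquad\bar\Pi_{\ell+1}=\E_{z\sim\cN(0,\bar\Sigma_\ell)}\big[J(z)\bar\Pi_\ell J(z)^\top\big].
\]
We claim that the joint Gram matrix of $(X^\ell,\delta^\ell)$, divided by $N$, converges in probability to $\diag(\bar\Sigma_\ell,\bar\Pi_\ell)$.

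Suppose that this holds at layer $\ell$. The next rows are conditionally independent copies of $(F(z),J(z)u)$, where $(z,u)$ is Gaussian with that joint Gram matrix as covariance. The map $F$ is bounded, and $\|J(z)\|\le C/\|z\|$. Since $b\ge3$, the rows have uniformly bounded moments of order $5/2$ when the covariance is near its limit. The law of large numbers for triangular arrays and the continuity of $F$ and $J$ give the claim at layer $\ell+1$. The cross term vanishes because $u$ is independent of $z$ in the limit. In particular, $\|\delta^\ell\|^2/\|X^\ell\|^2\to\tr\bar\Pi_\ell/\tr\bar\Sigma_\ell$.

\subsubsection*{Step 2. The Poincar\'e inequality}
Fix $v\in\cH$. Let $g$ be standard Gaussian on $\cH$, and put $z=\bar\Sigma_\ell^{1/2}g$ and $f(g)=v\cdot F(z)$. The function $f$ depends only on $\hat g$. The spectral gap of the unit sphere of $\cH$ is $b-1$, and $\E\|g\|^{-2}=1/(b-2)$. Hence
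\[
v^\top\E\big[J\bar\Sigma_\ell J^\top\big]v=\E\|\nabla f(g)\|^2=\E\|g\|^{-2}\;\E\|\nabla f(\hat g)\|^2\ge\frac{b-1}{b-2}\Var f .
\]
By Cauchy--Schwarz, $(v\cdot\mu_{\ell+1})^2\le\theta_{\ell+1}\,v^\top\bar\Sigma_{\ell+1}v$. We deduce that
\[
\E\big[J\bar\Sigma_\ell J^\top\big]\succeq\frac{B-2}{B-3}\,(1-\theta_{\ell+1})\,\bar\Sigma_{\ell+1}.
\]
The recursion for $\bar\Pi_\ell$ is linear and order preserving, so the bound follows by induction.

If $\phi-\phi(0)$ is odd, then $F$ is odd and $\mu_\ell=0$. If $\phi$ is linear and $\Pi_0=\Sigma_0=G$, then every $\bar\Sigma_\ell$ is a multiple of $G$ and $f$ is linear on the sphere. All the inequalities are then equalities.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bsb}}\label{sec:proof3}

\begin{proof}
We call samples $2,\dots,B$ the \emph{bulk}, and write $n=B-1$ for their number. Let
\[
e=e_1\big(1,-\tfrac1n,\dots,-\tfrac1n\big),\qquad e_1=\sqrt{n/(n+1)},\qquad G_0=G-ee^\top .
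\]
Then $G_0$ is the projection onto $\cH_0=\{v\in\cH:v_1=0\}$. Up to scale, the positive definite matrices invariant under permutations of the bulk are
\[
\Sigma(x)=x\,ee^\top+\frac{G_0}{n-1},\qquad x>0 .
\]
The map $T$ is scale invariant and commutes with permutations. Hence $T(\Sigma(x))=\tau_n(x)\,\Sigma(\psi_n(x))$ for some functions $\tau_n$ and $\psi_n$.

As in \cite{YPRSS19}, we insert $\|z\|^{-2}=\int_0^\infty e^{-t\|z\|^2}\de t$ in \eqref{eq:T}. This gives
\begin{equation}\label{eq:laplace}
T(\Sigma)=\int_0^\infty D(t)\,V\big(\Sigma(I+2t\Sigma)^{-1}\big)\,\de t,\qquad V(C)=C+GQ(C)G,
\end{equation}
where $D(t)=\det(I+2t\Sigma)^{-1/2}$ and $Q(C)=\E|y||y|^\top$ for $y\sim\cN(0,C)$. In terms of the standard deviations $\sigma_i$ and correlations $\rho_{ij}$ of $C$,
\[
Q_{ij}=\sigma_i\sigma_j\chi(\rho_{ij}),\qquad\chi(\rho)=\tfrac2\pi\big(\sqrt{1-\rho^2}+\rho\arcsin\rho\big)=\tfrac2\pi+O(\rho^2).
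\]

\subsubsection*{Step 1. The one-dimensional map}
Equation \eqref{eq:xstar} is $\Gamma(x)=1-1/\pi$, where
\[
\Gamma(x)=\frac{\E[g^2/(1+xg^2)]}{\E[1/(1+xg^2)]},\qquad x\Gamma(x)=\frac1{\E[1/(1+xg^2)]}-1 .
\]
The second formula shows that $x\Gamma(x)$ has positive derivative and is $O(\sqrt x)$ at infinity. Also $\Gamma(0)=1$. Finally $\Gamma'<0$, since $\Gamma'$ is the covariance of $g^2$ and $-g^2/(1+xg^2)$ under the law tilted by $1/(1+xg^2)$. So $x_*$ exists and is unique.

In the rest of the proof, $O(\cdot)$ is uniform in $t\ge0$ and $x\in[\frac1{n-1},2x_*]$. For $\Sigma=\Sigma(x)$, the argument of $V$ in \eqref{eq:laplace} is $C=\alpha ee^\top+\beta G_0$, where
\[
\alpha=xf,\qquad\beta=\frac h{n-1},\qquad f=\frac1{1+2tx},\qquad h=\frac1{1+2t/(n-1)} .
\]
Note that $1\le\alpha/\beta\le2x_*n$. Let $\sigma$ be the standard deviation of a bulk coordinate, $r$ its correlation with the first coordinate, and $\rho$ the correlation of two bulk coordinates. Then
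\begin{gather*}
\sigma_1^2=\alpha e_1^2,\qquad\sigma^2=\beta\big(1-\tfrac1n\big)+\frac{\sigma_1^2}{n^2}=\beta\big(1+O(\tfrac1n)\big),\\
r=-\frac{\sigma_1}{n\sigma}=O(n^{-1/2}),\qquad\rho=\frac{\sigma_1^2/n^2-\beta/n}{\sigma^2}=O(\tfrac1n).
\end{gather*}
Put $\omega=2-2/\pi$. We find $V(C)=\alpha'ee^\top+\beta'G_0$, with
\begin{align*}
\beta'&=\beta+\sigma^2(1-\chi(\rho))=\omega\beta\big(1+O(\tfrac1n)\big),\\
\alpha'&=\alpha+e_1^2\Big(\sigma_1^2-2\sigma_1\sigma\chi(r)+\sigma^2\,\frac{1+(n-1)\chi(\rho)}n\Big)\\
&=\omega\alpha+\tfrac2\pi\big(\sqrt\alpha-\sqrt\beta\big)^2+O(\tfrac\alpha n).
\end{align*}
Let $\langle\cdot\rangle$ be the average over $t$ with density proportional to $D(t)=f^{1/2}h^{(n-1)/2}$. For $n\ge9$ we have $e^{-(1+x)t}\le D(t)\le(1+t/4)^{-4}$, so $\langle t\rangle=O(1)$. It follows that $\tau_n=(\omega+O(\frac1n))\int_0^\infty D$, and
\begin{equation}\label{eq:psi}
\frac{\psi_n(x)}x=\Big\langle f\Big(1+\frac{(1-\sqrt{\beta/\alpha})^2}{\pi-1}\Big)\Big\rangle+O(\tfrac1n),
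\qquad\frac\beta\alpha=\frac{1+2tx}{(n-1)x+2tx}.
\end{equation}

\subsubsection*{Step 2. The fixed point and its approach}
Suppose first that $x$ stays in a compact subset of $(0,2x_*]$ as $n\to\infty$. Then $D(t)\to e^{-t}(1+2tx)^{-1/2}$, and so $\langle f\rangle\to\Gamma(x)$. Dominated convergence, applied to the exact formulas for $\alpha',\beta'$ and to their $x$-derivatives, shows that $\psi_n$ converges in $C^1$ to
\[
\psi(x)=\frac\pi{\pi-1}\,x\,\Gamma(x).
\]
By Step 1, $\psi'>0$, $\psi(x)>x$ on $(0,x_*)$, $\psi(x_*)=x_*$ and $\psi'(x_*)<1$. For large $n$, therefore, $\psi_n$ is increasing on $[x_*/4,2x_*]$ and has exactly one fixed point $x_n$ there. Moreover $x_n\to x_*$ and $\psi_n'(x_n)\in(0,1)$.

Now let $\kappa=(R^2-1)/2$, and suppose that $x\to0$ with $(n-1)x\ge1+\kappa$. Then \eqref{eq:psi} gives
\[
\liminf\frac{\psi_n(x)}x\ge1+\frac{(1-(1+\kappa)^{-1/2})^2}{\pi-1}>1 .
\]
Combining the two cases along subsequences, we see that for large $n$, $\psi_n(x)>x$ on the whole interval $[\frac{1+\kappa}{n-1},x_n)$. By \eqref{eq:psi} we also have $\psi_n(x)\le2x$, so orbits in this interval cannot jump over $x_n$. Hence they increase to $x_n$.

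The centered Gram matrix of the inputs in (2) is proportional to $G+(R^2-1)e_1^2ee^\top$. It corresponds to $x=(1+(R^2-1)e_1^2)/(n-1)$, which lies in that interval for large $n$. Its orbit thus converges to the fixed point $\Sigma_*=\tau_n(x_n)\Sigma(x_n)$, and $(\Sigma_*)_{11}/\tr\Sigma_*=e_1^2x_n/(1+x_n)$.

\subsubsection*{Step 3. Linear stability}
Set $x=x_n$. By scale invariance, the derivative of $T$ at $\Sigma_*$ is $\tau_n^{-1}$ times its derivative at $\Sigma(x)$. The space of symmetric operators on $\cH$ is the direct sum of three subspaces:
\begin{itemize}
\item[(a)] the span of $ee^\top$ and $G_0$, of dimension $2$;
\item[(b)] the matrices supported on the bulk, with zero diagonal and zero row sums, of dimension $n(n-3)/2$;
\item[(c)] the span of $U_v=G_0\diag(v)G_0$ and $W_v=ev^\top+ve^\top$ for $v\in\cH_0$, of dimension $2(n-1)$.
\end{itemize}
On (a) the eigenvalues are $0$ and $\psi_n'(x_n)$.

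For a variation $\Delta$ in (b) or (c), $D(t)$ is unchanged to first order, and $C$ varies by $\dot C=(I+2t\Sigma)^{-1}\Delta(I+2t\Sigma)^{-1}$. We have $\dot Q_{ii}=\dot C_{ii}$ and, for $i\ne j$,
\begin{equation}\label{eq:dQ}
\dot Q_{ij}=\tfrac2\pi\Big(\dot C_{ij}\arcsin\rho_{ij}+\sqrt{1-\rho_{ij}^2}\,(\sigma_i\dot\sigma_j+\sigma_j\dot\sigma_i)\Big).
\end{equation}
On (b) this gives $\dot C=h^2\Delta$ and $\dot Q=\frac2\pi(\arcsin\rho)\,\dot C$. The eigenvalue is therefore $1/\omega+O(1/n)$, which is less than one.

For (c), fix $v\in\cH_0$ and $|d|,|p|\le1$, and take
\[
\Delta=\frac d{n-1}\,U_v+p\sqrt{\frac x{n-1}}\,W_v .
\]
Then $\dot C=\beta d_tU_v+\sqrt{\alpha\beta}\,p_tW_v$, with $d_t=hd$ and $p_t=\sqrt{fh}\,p$. For bulk indices $j\ne k$, its entries are
\begin{gather*}
\dot C_{11}=0,\qquad\dot C_{1j}=e_1\sqrt{\alpha\beta}\,p_tv_j,\qquad\dot C_{jk}=c_0(v_j+v_k),\qquad\dot C_{jj}=wv_j,\\
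c_0=-\frac{\beta d_t+e_1\sqrt{\alpha\beta}\,p_t}n=\beta\big(rp_t+O(\tfrac1n)\big),\qquad w=\beta d_t+2c_0 .
\end{gather*}
By \eqref{eq:dQ}, $\dot Q_{jk}=c_2(v_j+v_k)$ and $\dot Q_{1j}=c_3v_j$, where
\[
c_2=\frac w\pi+O\Big(\frac\beta n\Big),\qquad c_3=\sqrt{\alpha\beta}\,\Big(\frac{d_t}\pi+O(n^{-1/2})\Big).
\]
Projecting onto $\cH$, we get
\[
G\dot QG=(w-2c_2)\,U_v+e_1\Big(c_3-\frac{w+(n-2)c_2}n\Big)W_v .
\]
Since $w,c_2=O(\beta)$ and $\beta/\alpha=O((1+t)/n)$, it follows that
\begin{align*}
\dot V={}&\beta\Big(\omega d_t+\big(2-\tfrac4\pi\big)rp_t+O(\tfrac1n)\Big)U_v\\
&+\sqrt{\alpha\beta}\,\Big(p_t+\frac{d_t}\pi+O\big(\sqrt{(1+t)/n}\big)\Big)W_v .
\end{align*}
Now $rp_t=-\sqrt{x/n}\,fp\,(1+O(1/n))$, and $\langle f\rangle\to\Gamma(x_*)=\omega/2$. We integrate against $D$ and divide by $\tau_n$. The derivative preserves the span of $U_v$ and $W_v$, and acts on $(d,p)$ by the matrix
\[
\begin{pmatrix}1+O(1/n)&-(\kappa_1+o(1))\,n^{-1/2}\\ \kappa_2+o(1)&\tfrac12+o(1)\end{pmatrix},
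\]
where $\kappa_1=(1-2/\pi)\sqrt{x_*}>0$ and $\kappa_2=\lim\langle\sqrt f\rangle/(\pi\omega)>0$. Its eigenvalues are
\[
\tfrac12+o(1)\qquad\text{and}\qquad1-(2\kappa_1\kappa_2+o(1))\,n^{-1/2}.
\]
For large $n$, all eigenvalues on (a), (b) and (c) thus lie in the open unit disk. This proves (1). Since $T$ is smooth on the positive definite cone, the basin is open, which completes (2).

\subsubsection*{Step 4. Finite width}
Choose a norm in which $T$ is a strict contraction on a small ball around $\Sigma_*$, with this ball contained in the $\varepsilon$-neighborhood of $\Sigma_*$. The orbit of $\Sigma_0$ enters its interior at some time $\ell_0$. By continuity, there is $\varepsilon'>0$ such that every sequence starting at $\Sigma_0$ with $\|\Sigma_{\ell+1}-T(\Sigma_\ell)\|\le\varepsilon'$ lies in the ball from time $\ell_0$ on. By the bounded differences inequality, as in Lemma~\ref{lem:forward}, each of these conditions fails with conditional probability at most $Ce^{-N/C}$. A union bound proves (3).
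\end{proof}

\end{document}
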